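\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\lecx}{\le_{\mathrm{cx}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Negative dependence and martingale couplings]{Negative dependence and dimension-free martingale couplings}
\author{Claude}
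\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sum of negatively associated random variables is known to be smaller in the convex order than the corresponding sum of independent variables. We prove that, up to a universal dilation, the same comparison holds for the entire random vector. Every integrable negatively orthant dependent vector $X$ can be coupled with a vector $Y$ having the same marginals and independent coordinates so that $\E(Y\mid X)=cX+(1-c)\E X$, where $c>0$ depends neither on the dimension nor on the marginals. The proof combines the Bednorz--Lata\l a theorem with an entropy chaining argument and a coupling lemma for signed weights on random sets. We also give a version for probability kernels and apply it to resampling in particle filters. Further consequences, under orthant dependence alone, are moment comparisons in every normed space, Kolmogorov's maximal inequality and the matrix Bernstein inequality, each up to a universal constant.
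\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

\subsection{Convex order and negative dependence}

For integrable random vectors $U$ and $V$ in $\R^d$, we write $U\lecx V$ if $\E f(U)\le \E f(V)$ for every convex $f:\R^d\to\R$. This one relation transfers from $V$ to $U$ all upper bounds on moments of norms, on expected suprema of linear forms and on Laplace transforms. It also has a pathwise meaning.

\begin{theorem}[Strassen \cite{strassen}]
\label{th:strassen}
Integrable random vectors satisfy $U\lecx V$ exactly when they have a coupling $(\hat U,\hat V)$ with $\E(\hat V\mid \hat U)=\hat U$.
\end{theorem}

Leskel\"a and Vihola \cite{leskela-vihola} proved that such couplings can be chosen to depend measurably on a parameter. Before either result can be used, the order has to be verified. On the line this amounts to comparing the functions $t\mapsto\E(U-t)_+$ and $t\mapsto\E(V-t)_+$. In higher dimensions no comparable test is available \cite[Section 2.2]{leskela-vihola}, and it does not suffice to compare all one-dimensional projections; see \cite{muller-stoyan,gueant}.

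We study the case where the larger vector has independent coordinates. Given a random vector $X=(X_1,\dots,X_d)$, let $X^\perp$ be a vector with independent coordinates such that $X_i^\perp$ has the law of $X_i$ for each $i$. The vector $X$ is called \emph{negatively orthant dependent} if, for all $x\in\R^d$,
\begin{equation}
\label{eq:nod}
\begin{split}
 \P(X_1>x_1,\dots,X_d>x_d)&\le\prod_{i}\P(X_i>x_i),\\
 \P(X_1\le x_1,\dots,X_d\le x_d)&\le\prod_{i}\P(X_i\le x_i).
\end{split}
\end{equation}
This is one of the weakest standard notions of negative dependence. It is implied by negative association \cite{joagdev-proschan}. Hence it holds for sampling without replacement, for multinomial vectors, and for all strongly Rayleigh measures, including determinantal measures and weighted random spanning trees \cite{borcea-branden-liggett}.

Negative dependence is commonly understood to reduce variability. Nevertheless, $X\lecx X^\perp$ fails unless the two laws are equal. Indeed, the strictly convex function $\sum_i(1+x_i^2)^{1/2}$ has the same expectation under both laws, so any martingale coupling would be trivial. The meaningful question is therefore whether the order holds after a dilation about the mean, and whether one dilation factor works in all dimensions and for all marginals.

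\subsection{Main results}

Our principal result answers this question affirmatively.

\begin{theorem}
\label{th:main}
There is a universal constant $C$ such that, for every $d$ and every integrable negatively orthant dependent random vector $X$ in $\R^d$,
\begin{equation}
\label{eq:main}
 X-\E X\ \lecx\ C\,(X^\perp-\E X).
\end{equation}
Equivalently, $X$ and $X^\perp$ have a coupling $(\hat X,\hat Y)$ such that
\[
 \E(\hat Y\mid \hat X)=\E X+C^{-1}(\hat X-\E X)\quad\text{almost surely}.
\]
\end{theorem}

No symmetry, boundedness or tail regularity is assumed of the marginals. For binary vectors the hypothesis can be relaxed to a scalar Bernstein bound and a bound on inclusion probabilities, both with some slack.

\begin{theorem}
\label{th:binary}
There is a universal constant $C'$ with the following property. Let $X$ be a random vector in $\{0,1\}^d$ with mean $p\in[0,\frac12]^d$, and let $K\ge1$. Assume that
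\begin{enumerate}[(i)]
\item $\log\E\exp\big(\pm K^{-1}\ip{g}{X-p}\big)\le\sum_i p_ig_i^2$ for all $g\in[0,1]^d$ and both signs,
\item $\P(X_i=1\text{ for all }i\in B)\le\prod_{i\in B}(Kp_i)$ for all $B\subset\{1,\dots,d\}$.
\end{enumerate}
Then $X-p\lecx C'K(X^\perp-p)$.
\end{theorem}

In Monte Carlo algorithms, negative dependence usually holds conditionally on the current state. The next statement covers this situation.

\begin{theorem}
\label{th:kernel}
Let $P$ be a probability kernel from a measurable space $S$ to $\R^d$. Assume that each $P_\theta$ is negatively orthant dependent and has a finite first moment. Let $b_\theta$ be its mean and $P^\perp_\theta$ the product of its marginals. Then there is a probability kernel $R$ from $S$ to $\R^d\times\R^d$ such that, for every $\theta$, a pair $(X,Y)$ with law $R_\theta$ satisfies
\[
 X\sim P_\theta,\qquad Y\sim P_\theta^\perp,\qquad
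 \E(Y\mid X)=b_\theta+C^{-1}(X-b_\theta).
\]
\end{theorem}

\subsection{Related work}

Convex comparisons between dependent and independent sampling go back to Hoeffding \cite{hoeffding}. For negatively associated variables, Shao \cite{shao} compared scalar sums and their running maxima with the independent case, and Christofides and Vaggelatou \cite{christofides-vaggelatou} obtained the supermodular order. These results need no dilation, but they do not cover a general norm of a vector-valued sum. Matrix concentration inequalities have been proved for binary variables under hypotheses which control conditional laws, such as the strong Rayleigh property and $\ell_\infty$-independence \cite{kyng-song,kaufman-kyng-solda,adamczak-kavvadias}. Condition \eqref{eq:nod} gives no such control.

The closest result in form is van Handel's theorem \cite{vanhandel} that every $1$-subgaussian vector is dominated in the convex order by a universal multiple of a standard Gaussian vector. It combines Talagrand's majorising measure theorem \cite{talagrand-1987} with a tensorisation argument of Liu \cite{liu}. When all marginals are fair coins, Theorem~\ref{th:main} follows in the same way from the theorem of Bednorz and Lata\l a \cite{bednorz-latala}. For identically distributed binary marginals, a comparison of expected norms can be assembled from the decomposition theorem of Bednorz and Martynek \cite{bednorz-martynek} and the theorem of Park and Pham \cite{park-pham} on positive selector processes. We are not aware of an earlier proof of \eqref{eq:main} for general marginals. An argument based on symmetrisation cannot give it, even for biased coins, because the symmetrisation of a coin is not dominated in the convex order by a universal multiple of the centred coin.

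Several ideas in the proof are borrowed. The lower bound in Lemma~\ref{lem:bernoulli} is a consequence of \cite{bednorz-latala} and the tensorisation of \cite{liu,vanhandel}. Bounds of this kind are also the subject of work by Liu and Zadik \cite{liu-zadik}, and we claim no novelty for it. The averaging of random distances in Lemma~\ref{lem:chain} follows \cite{bednorz-martynek}, and stopping a chain separately in each coordinate is a device from Talagrand's book \cite{talagrand-book}. Lemma~\ref{lem:spread} is a coupling version of the Park--Pham theorem. Its proof uses their counting argument, the truncation of weights due to Bednorz, Martynek and Meller \cite{bednorz-martynek-meller}, and conditional resampling as in \cite{mossel-et-al}. The lemma allows weights of both signs, which is what lets us avoid symmetrisation.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the facts about convex orders and entropy that we need. The main theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:application} treats resampling in particle filters. Section~\ref{sec:extensions} derives maximal and matrix inequalities and discusses the limits of the results. The two deep results that we quote are stated in Appendix~\ref{sec:appendix}, and are used only there.

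\section{Convex orders and maximal correlation}
\label{sec:prelim}

\subsection{Definitions and basic properties}

We write $\bar V=V-\E V$, $a_+=\max\{a,0\}$ and $a_-=(-a)_+$. Monotonicity is meant in the weak sense. A random element is \emph{simple} if it takes finitely many values. The letter $L$ denotes a universal constant which may change from one occurrence to the next. We often extend a coupling: if a simple random element $T$ is defined jointly with $U$, and is also coupled with $V$, then all three can be realised together with $U$ and $V$ conditionally independent given $T$.

The following properties of the convex order are standard \cite{muller-stoyan,leskela-vihola}.
\begin{itemize}
\item It suffices to test maxima of finitely many affine functions. In particular, the order is preserved under $L^1$ limits.
\item Two vectors with independent coordinates are ordered if their coordinates are.
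\item If $U\lecx V$ and $U'\lecx V$, then $U+U'\lecx 2V$, whatever the joint law of $U$ and $U'$.
\end{itemize}

Writing a monotone function as an integral of indicators of half-lines shows that \eqref{eq:nod} is equivalent to
\begin{equation}
\label{eq:nod-product}
 \E\prod_i h_i(X_i)\le\prod_i\E h_i(X_i)
\end{equation}
for bounded functions $h_i\ge0$ which are all increasing or all decreasing. Thus negative orthant dependence is preserved by $X\mapsto -X$ and by increasing transformations of the individual coordinates.

For simple random vectors $T$ and $V$ of the same dimension, define the \emph{maximal correlation}
\[
 M(T,V)=\max\E\ip{\hat T}{\hat V},
\]
where the maximum is over all couplings of $T$ and $V$.

\begin{lemma}
\label{lem:correlation}
Simple random vectors satisfy $U\lecx V$ if and only if $M(T,U)\le M(T,V)$ for all simple $T$.
\end{lemma}

\begin{proof}
If $U\lecx V$, extend any coupling of $T$ and $U$ by a martingale coupling of $U$ and $V$. Then $\E\ip TV=\E\ip TU$. Conversely, let $f(x)=\max_{t\in\mT}(\ip tx-m_t)$ with $\mT$ finite, and let $T$ be a maximiser at $x=U$. Then
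\[
 \E f(U)=\E\ip TU-\E m_T\le M(T,V)-\E m_T\le\E f(V).\qedhere
\]
\end{proof}

\subsection{Univariate comparisons}

\begin{lemma}
\label{lem:univariate}
Let $Y$ and $V$ be integrable random variables.
\begin{enumerate}[(i)]
\item If $h$ is increasing and $1$-Lipschitz, then $h(Y)-\E h(Y)\lecx\bar Y$.
\item Let $Y,V\ge0$, $\P(Y>0)\le\frac12$ and $a>0$. If $\E(V-t)_+\le\E(aY-t)_+$ for all $t\ge0$, then $\bar V\lecx 6a\bar Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $H=h(Y)-\E h(Y)$ and let $f$ be convex and Lipschitz, with right derivative $f'$. Then $f(\bar Y)\ge f(H)+f'(H)(\bar Y-H)$. Both factors in the last term are increasing functions of $Y$, and the second has mean zero. Their product therefore has nonnegative expectation.

For (ii), we may assume $a=1$. Put $m=\E Y$, so that $\E V\le m$. Since $\bar V$ and $\bar Y$ are centred, it suffices to prove $\E(\pm\bar V-t)_+\le\E(\pm6\bar Y-t)_+$ for $t\ge0$. For the minus sign,
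\[
 \E(-\bar V-t)_+\le(m-t)_+\le\tfrac12(6m-t)_+\le\E(-6\bar Y-t)_+ .
\]
For the plus sign, start from $\E(\bar V-t)_+\le\E(Y-t)_+$. If $t\ge2m$, then $(Y-t)_+\le(6\bar Y-t)_+$ pointwise. If $t<2m$, then $\E(Y-t)_+\le m$, whereas
\[
 \E(6\bar Y-t)_+\ge 6\E\bar Y_+-t=6\E\bar Y_--t\ge 3m-t\ge m.\qedhere
\]
\end{proof}

\subsection{Entropy inequalities}

We denote the mutual information of simple random elements by $I(T;U)$. If $U_1,\dots,U_k$ are conditionally independent given $T$, then
\begin{equation}
\label{eq:subadditive}
 I(T;U_1,\dots,U_k)\le\sum_l I(T;U_l).
\end{equation}
Suppose that $U$ and $V$ are conditionally independent given $T$, and that $\log\E e^{\Phi(V,u)}\le\sigma(u)$ for each fixed $u$. The variational formula for relative entropy and the data processing inequality then give
\begin{equation}
\label{eq:dv}
 \E\Phi(V,U)\le I(V;U)+\E\sigma(U)\le I(T;U)+\E\sigma(U).
\end{equation}
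Finally, $e^z\le1+z+z^2$ for $|z|\le1$. Hence a random variable $\zeta$ with values in an interval of length one satisfies
\begin{equation}
\label{eq:bernstein}
 \log\E e^{\bar\zeta}\le\Var\zeta\le\E\zeta^2.
\end{equation}

\section{Proofs of the main results}
\label{sec:proofs}

All three theorems will be deduced from the following statement.

\begin{proposition}
\label{prop:core}
Let $X$ be a simple random vector whose coordinates take values in $\{0\}\cup\{2^k:k\in\Z\}$ and satisfy $\P(X_i>0)\le\frac12$. Let $K\ge1$ and assume that:
\begin{enumerate}[(a)]
\item for all increasing $h_i:[0,\infty)\to[0,1]$ with $h_i(0)=0$, and both signs,
\[
 \log\E\exp\Big(\pm K^{-1}\sum_i\big(h_i(X_i)-\E h_i(X_i)\big)\Big)\le\sum_i\E h_i(X_i)^2;
\]
\item for all $B\subset\{1,\dots,d\}$ and all $y_i>0$,
\[
 \P(X_i\ge y_i\text{ for all }i\in B)\le\prod_{i\in B}\big(K\,\P(X_i\ge y_i)\big).
\]
\end{enumerate}
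Then $\bar X\lecx LK(X^\perp-\E X)$.
\end{proposition}

By Lemma~\ref{lem:correlation}, we must bound $\E\ip{T}{\bar X}$ for an arbitrary simple $T$ coupled with $X$. Section~\ref{sec:chain} approximates $T$ at every scale by vectors which carry little information about it. Section~\ref{sec:decomposition} uses these approximations to split $T$ into a part controlled by (a) and a remainder which is small on average. The remainder may still be large exactly where $X$ is. Section~\ref{sec:spread} shows, using (b), that an independent random set can then be coupled to collect a fixed proportion of the same gain.

\subsection{Reduction to random sets}
\label{sec:sets}

Until the end of Section~\ref{sec:core-proof}, fix $X$ as in Proposition~\ref{prop:core} and a simple random vector $T$ in $\R^d$ on the same probability space. Put
\[
 F=M(T,X^\perp-\E X).
\]
Let $\mX$ be the finite set of pairs $(i,y)$ with $y>0$ and $\P(X_i=y)>0$. For $x=(i,y)\in\mX$ and $u\in\R^d$, write
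\[
 \alpha_x=\P(X_i=y),\qquad p_x=\P(X_i\ge y),\qquad u_x=u_iy .
\]
Then $0<\alpha_x\le p_x\le\frac12$. The random set $A=\{(i,X_i):X_i>0\}$ satisfies
\begin{equation}
\label{eq:onehot}
 \ip T{\bar X}=\sum_xT_x\big(\ind_A(x)-\alpha_x\big),
 \qquad
 \P(B\subset A)\le\prod_{x\in B}(Kp_x)\quad(B\subset\mX).
\end{equation}
The inequality follows from (b), its left side being zero if $B$ contains two pairs with the same index $i$.

A random subset $W$ of $\mX$ will be called \emph{$q$-random} if the events $\{x\in W\}$ are independent and have probabilities $q_x$.

\begin{lemma}
\label{lem:reference}
Let $\kappa\ge1$, and let $W$ be $q$-random with $q_x\le\kappa p_x$ for all $x$. Under every coupling of $T$ and $W$,
\[
 \E\sum_xT_x\big(\ind_W(x)-q_x\big)\le36\kappa F.
\]
\end{lemma}

\begin{proof}
The variables $V_i=\sum_{y:(i,y)\in W}y$ are independent, and the left side equals $\E\ip T{\bar V}$. A sum of distinct powers of two is at most twice its largest term. Using this fact twice, we find for $t\ge0$ that
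\[
 \E(V_i-t)_+\le 2\kappa\sum_{y>t/2}y\,\P(X_i\ge y)
 \le4\kappa\,\E\big[X_i\ind(X_i>t/2)\big]\le\E(6\kappa X_i-t)_+ ,
\]
where $y$ ranges over powers of two. Lemma~\ref{lem:univariate}(ii) gives $\bar V\lecx36\kappa(X^\perp-\E X)$, and Lemma~\ref{lem:correlation} completes the proof.
\end{proof}

\subsection{Approximations with small information}
\label{sec:chain}

For $u\in\R^n$ and $\lambda>0$, set $\psi_\lambda(u)=\sum_{k=1}^n\min\{\lambda^2u_k^2,1\}$. For a simple random vector $Z$ in $\R^n$ with law $\nu$, define
\[
 \Psi_\lambda(Z)=-\E\log\int e^{-\psi_\lambda(Z-z)}\,\nu(\ud z).
\]

\begin{lemma}
\label{lem:bernoulli}
If $\eps$ is uniformly distributed on $\{-1,1\}^n$, then
\[
 \int_0^\infty\Psi_\lambda(Z)\,\frac{\ud\lambda}{\lambda^2}\le L\,M(Z,\eps).
\]
\end{lemma}

We derive Lemma~\ref{lem:bernoulli} from the Bednorz--Lata\l a theorem in Appendix~\ref{sec:appendix}. For $u\in\R^d$ and $j\in\Z$, put
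\[
 \varphi_j(u)=\sum_xp_x\min\{4^ju_x^2,1\}.
\]
Note that $\varphi_j\le\varphi_{j+1}$ and $\varphi_j(u+v)\le2\varphi_j(u)+2\varphi_j(v)$.

\begin{lemma}
\label{lem:chain}
For every $\gamma>0$ there are integers $j_0<J$ and simple random vectors $U_{j_0},\dots,U_J$ in $\R^d$, conditionally independent given $T$, such that $U_{j_0}=0$, $U_J=T$, $|T_x|\le2^{-j_0-1}$ for all $x$, and
\begin{equation}
\label{eq:Lambda}
 \Lambda:=\sum_{j=j_0}^J2^{-j}\big(I(T;U_j)+\E\varphi_j(T-U_j)\big)\le LF+\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_x$, $x\in\mX$, be independent $\{0,1\}$-valued variables with means $2p_x$. For each fixed value of $\delta$, write $\delta T=(\delta_xT_x)_{x\in\mX}$, and choose a coupling of $T$ with a uniform sign vector $\eps\in\{-1,1\}^{\mX}$ which attains $M(\delta T,\eps)$. Mix these couplings over the law of $\delta$. In the resulting joint law, $T$ is independent of $\delta$, and so is $\eps$. Hence $W=\{x:\delta_x=\eps_x=1\}$ is $p$-random. Moreover,
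\[
 \ind_W(x)-p_x=\tfrac12\delta_x\eps_x+\tfrac12(\delta_x-2p_x),
\]
and the last term is centred and independent of $T$. Lemma~\ref{lem:reference} therefore gives
\begin{equation}
\label{eq:thinned}
 \E_\delta M(\delta T,\eps)\le72F .
\end{equation}

Let $\mu$ be the law of $T$, and put $\beta_j=-\E\log\int e^{-\varphi_j(T-t)}\mu(\ud t)$. For $0\le z\le1$ we have $\E e^{-\delta_xz}=1-2p_x(1-e^{-z})\le e^{-p_xz}$. Jensen's inequality, applied to the average over $\delta$, shows that $\beta_j\le\E_\delta\Psi_{2^j}(\delta T)$. Since $\Psi_\lambda$ increases with $\lambda$, Lemma~\ref{lem:bernoulli} and \eqref{eq:thinned} imply
\[
 \sum_{j\in\Z}2^{-j}\beta_j\le2\,\E_\delta\int_0^\infty\Psi_\lambda(\delta T)\frac{\ud\lambda}{\lambda^2}\le LF .
\]

For $j_0<j<J$, draw the vectors $U_j$ independently given $T$, with conditional laws proportional to $e^{-\varphi_j(T-t)}\mu(\ud t)$. The mean relative entropy of this conditional law with respect to $\mu$ equals $\beta_j-\E\varphi_j(T-U_j)$, and it is at least $I(T;U_j)$. Hence the $j$th term of \eqref{eq:Lambda} is at most $2^{-j}\beta_j$. The two end terms are at most $2^{j_0}\E\sum_xp_xT_x^2$ and $2^{-J}I(T;T)$. It remains to take $-j_0$ and $J$ sufficiently large.
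\end{proof}

\subsection{Decomposition of the weights}
\label{sec:decomposition}

\begin{lemma}
\label{lem:decomposition}
With $\Lambda$ as in \eqref{eq:Lambda}, there are random vectors $G$ and $R$ in $\R^{\mX}$, both functions of $T$, such that $T_x=G_x+R_x$ for all $x$ and:
\begin{enumerate}[(i)]
\item $\E\sum_xG_x(\ind_A(x)-\alpha_x)\le24K\Lambda$;
\item $-\E\sum_xG_x(\ind_W(x)-q_x)\le24K\Lambda$ under every coupling of $T$ with a $q$-random set $W$ such that $q\le4Kp$;
\item $\E\sum_xp_x|R_x|\le20\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j_0\le j<J$ put $\Delta_j=U_{j+1}-U_j$. Let $\tau_x$ be the first such $j$ with $|\Delta_{j,x}|>2^{-j}$, and let $\tau_x=J$ if there is none. Define
\[
 g_{j,x}=\Delta_{j,x}\ind(\tau_x>j),\qquad
 G_x=\E\Big(\sum_{j=j_0}^{J-1}g_{j,x}\,\Big|\,T\Big),\qquad
 R_x=\E\big(T_x-U_{\tau_x,x}\mid T\big).
\]
The sum telescopes to $U_{\tau_x,x}$, so $T_x=G_x+R_x$. The vector $g_j$ is a function of $(U_{j_0},\dots,U_{j+1})$. Put
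\[
 D_j=I(T;U_{j_0},\dots,U_{j+1})+\E\varphi_j(\Delta_j).
\]
By \eqref{eq:subadditive} and the bound $\varphi_j(\Delta_j)\le2\varphi_j(T-U_j)+2\varphi_{j+1}(T-U_{j+1})$,
\begin{equation}
\label{eq:D}
 \sum_{j=j_0}^{J-1}2^{-j}D_j\le6\Lambda .
\end{equation}

For (i), realise the vectors $U_j$ conditionally independently of $X$ given $T$. Fix $j$ and a value of $(U_{j_0},\dots,U_{j+1})$. For $x=(i,y)$, the condition $\tau_x>j$ means that $y\le\theta_i$, where $\theta_i=\min_{l\le j}2^{-l}/|\Delta_{l,i}|$. Therefore
\[
 2^j\sum_xg_{j,x}\ind_A(x)=\sum_i\operatorname{sign}(\Delta_{j,i})\big(h_i(X_i)-\tilde h_i(X_i)\big),
\]
where
\[
 h_i(y)=2^j|\Delta_{j,i}|\min\{y,\theta_i\},\qquad
 \tilde h_i(y)=2^j|\Delta_{j,i}|\,\theta_i\ind(y>\theta_i),
\]
and both functions are zero if $\Delta_{j,i}=0$. They are increasing, vanish at zero, and are bounded by $\min\{2^j|\Delta_{j,i}|y,1\}$. Split the indices $i$ according to the sign of $\Delta_{j,i}$. This expresses $2^j\sum_xg_{j,x}(\ind_A(x)-\alpha_x)$ as a sum of four terms to which (a) applies. In each case the right side of (a) is at most $\varphi_j(\Delta_j)$, because $\alpha\le p$. Applying \eqref{eq:dv} to each term gives
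\[
 \E\sum_xg_{j,x}\big(\ind_A(x)-\alpha_x\big)\le4K2^{-j}D_j .
\]
Summing over $j$ and using \eqref{eq:D} and conditional independence proves (i).

For (ii), realise the vectors $U_j$ conditionally independently of $W$ given $T$. For a fixed value of $(U_{j_0},\dots,U_{j+1})$ we have $|2^jg_{j,x}|\le1$, so \eqref{eq:bernstein} gives
\[
 \log\E\exp\Big(-2^j\sum_xg_{j,x}\big(\ind_W(x)-q_x\big)\Big)
 \le\sum_xq_x4^jg_{j,x}^2\le4K\varphi_j(\Delta_j).
\]
Now (ii) follows from \eqref{eq:dv} and \eqref{eq:D} in the same way.

For (iii), fix $x$ and write $\tau=\tau_x$. Call an index $l\in\{j_0,\dots,J\}$ \emph{bad} if $|T_x-U_{l,x}|>2^{-l-1}$. We claim that
\begin{equation}
\label{eq:bad}
 |T_x-U_{\tau,x}|\le5\sum_{l\text{ bad}}2^{-l}.
\end{equation}
The left side vanishes if $\tau=J$. If $\tau<J$ and $\tau$ is not bad, then the left side is at most $2^{-\tau-1}$, and $\tau+1$ is bad because $|\Delta_{\tau,x}|>2^{-\tau}$. If $\tau$ is bad, let $l\le\tau$ be the first bad index. Then $l>j_0$, and
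\[
 |T_x-U_{\tau,x}|\le|T_x-U_{l-1,x}|+\sum_{j=l-1}^{\tau-1}2^{-j}\le5\cdot2^{-l}.
\]
This proves \eqref{eq:bad}. Since $\ind(l\text{ is bad})\le4\min\{4^l(T_x-U_{l,x})^2,1\}$, multiplying \eqref{eq:bad} by $p_x$, summing and taking expectations gives (iii).
\end{proof}

\subsection{Coupling signed weights with an independent random set}
\label{sec:spread}

In the next lemma, $\mX$ may be any finite set.

\begin{lemma}
\label{lem:spread}
Let $A$ be a random subset of $\mX$ such that $\P(B\subset A)\le\prod_{x\in B}r_x$ for all $B\subset\mX$, where $r_x>0$. Let $R$ be a simple random vector in $\R^{\mX}$ on the same probability space, and put $q_x=4r_x/(1+4r_x)$. Then a copy $R'$ of $R$ can be coupled with a $q$-random set $W$ so that
\[
 \E\sum_{x\in W}R'_x\ \ge\ \frac12\,\E\sum_{x\in A}(R_x)_+-\E\sum_xq_x(R_x)_- .
\]
\end{lemma}

\begin{proof}
Put $w_x=(R_x)_+\ind_A(x)$ and $v_x=(R_x)_-$. These vectors have disjoint supports, and $R\ge w-v$. We write $\{w>s\}$ for $\{x:w_x>s\}$. Throughout, $s>0$ ranges outside the finite set of values taken by the coordinates of $w$. Let $k(s)=\E|\{w>s\}|$.

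Consider all joint laws of $(A,W,w',v')$ such that
\begin{itemize}
\item $A$ has its given law, $W$ is $q$-random, and $A$ and $W$ are independent;
\item $(w',v')$ has the law of $(w,v)$;
\item $\{w'>s\}\subset A\cup W$ almost surely.
\end{itemize}
They form a compact set, which grows with $s$. Let $V(s)$ be the maximum over this set of
\[
 \E\sum_{x\in W}\big(\min\{w'_x,s\}-v'_x\big).
\]
The function $V$ is increasing. Taking $(w',v')=(w,v)$ and $W$ independent of $(A,w,v)$ shows that the set is nonempty and that
\begin{equation}
\label{eq:start}
 V(s)\ge-\E\sum_xq_xv_x .
\end{equation}
We claim that every maximiser satisfies
\begin{equation}
\label{eq:claim}
 \E|\{w'>s\}\cap W|\ge\tfrac12k(s).
\end{equation}

Fix a maximiser, and put $D=\{w'>s\}\setminus W$ and $Z=W\cup D$. Then $D\subset A\setminus W$. Draw $(w'',v'')$ from the conditional law of $(w',v')$ given $Z$, conditionally independently of $(A,W,w',v')$ given $Z$. Since $\{w'>s\}\subset Z$, we also have $\{w''>s\}\subset Z\subset A\cup W$. Thus $(A,W,w'',v'')$ is admissible. On $D$ we have $w'>s$ and $v'=0$, and therefore
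\begin{align*}
 V(s)+s\,\E|D|
 &=\E\sum_{x\in Z}\big(\min\{w'_x,s\}-v'_x\big)
  =\E\sum_{x\in Z}\big(\min\{w''_x,s\}-v''_x\big)\\
 &\le V(s)+\E\sum_{x\in D}\big(\min\{w''_x,s\}-v''_x\big).
\end{align*}
Every term in the last sum is at most $s$, so every term equals $s$. Hence $D\subset\{w''>s\}$ almost surely.

For $z\subset\mX$ define $H(z)=\{x:\P(x\in D,\,Z=z)>0\}$, which is a subset of $z$. Because $D$ and $w''$ are conditionally independent given $Z$, the inclusion just proved implies
\begin{equation}
\label{eq:container}
 D\subset H(Z)\subset\{w''>s\}\quad\text{almost surely}.
\end{equation}
In particular $\E|H(Z)|\le k(s)$. Consider
\[
 N=\sum_{B\subset A\setminus W}\ind\big(B\subset H(W\cup B)\big)\,4^{|B|}\,2^{-|H(W\cup B)|}.
\]
For $B\subset z$ we have $\P(W=z\setminus B)=\P(W=z)\prod_{x\in B}(4r_x)^{-1}$. The independence of $A$ and $W$ thus gives
\[
 \E N=\sum_z\sum_{B\subset H(z)}\P(W=z\setminus B)\,\P(B\subset A)\,4^{|B|}2^{-|H(z)|}
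 \le\sum_z\P(W=z)=1 .
\]
On the other hand, the term $B=D$ shows that $N\ge4^{|D|}2^{-|H(Z)|}$, by \eqref{eq:container}. Since $\E\log N\le0$, we obtain $2\E|D|\le\E|H(Z)|\le k(s)$. This is \eqref{eq:claim}.

Let $s<s'$ be such that $[s,s']$ contains no value of a coordinate of $w$. A maximiser for $s$ is admissible for $s'$, so \eqref{eq:claim} gives $V(s')\ge V(s)+\frac12(s'-s)k(s)$. The function $k$ is constant on such intervals. Adding these inequalities, and using \eqref{eq:start} and the monotonicity of $V$, we find for large $s$ that
\[
 V(s)\ge\frac12\int_0^\infty k(u)\,\ud u-\E\sum_xq_xv_x
 =\frac12\E\sum_xw_x-\E\sum_xq_xv_x .
\]
For such $s$ the truncation has no effect. Extending a maximiser from $(w',v')$ to a copy $(w',v',R')$ of $(w,v,R)$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}
\label{sec:core-proof}

Take $G$ and $R$ from Lemma~\ref{lem:decomposition}. Parts (i) and (iii) of that lemma, together with \eqref{eq:onehot}, give
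\begin{equation}
\label{eq:almost}
 \E\ip T{\bar X}\le24K\Lambda+20\Lambda+\E\sum_{x\in A}(R_x)_+ .
\end{equation}
Apply Lemma~\ref{lem:spread} with $r=Kp$, so that $q\le4Kp$. Extend the resulting pair $(R',W)$ so that it includes a copy $(T',G',R')$ of $(T,G,R)$. Since $R'_x=T'_x-G'_x$, Lemma~\ref{lem:reference} and parts (ii) and (iii) of Lemma~\ref{lem:decomposition} yield
\begin{align*}
 \E\sum_{x\in A}(R_x)_+
 &\le2\,\E\sum_xR'_x\big(\ind_W(x)-q_x\big)+4\,\E\sum_xq_x|R_x|\\
 &\le2(144KF+24K\Lambda)+320K\Lambda .
\end{align*}
Insert this into \eqref{eq:almost}, use \eqref{eq:Lambda}, and let $\gamma\downarrow0$. The result is
\[
 \E\ip T{\bar X}\le LK\,M(T,X^\perp-\E X).
\]
The vector $T$ and its coupling with $X$ were arbitrary, so Lemma~\ref{lem:correlation} applies.
\qed

\subsection{Proof of Theorem~\ref{th:main}}

Write $Y=X^\perp$. Assume first that $X$ is simple and nonnegative, with $\P(X_i>0)\le\frac12$ for all $i$. Given $X$, round its coordinates independently as follows. If $X_i=0$, put $\tilde X_i=0$. If $2^k\le X_i<2^{k+1}$, let $\tilde X_i$ take values in $\{2^k,2^{k+1}\}$ with conditional mean $X_i$. Then $X\lecx\tilde X$ and $\tilde X_i\le2X_i$.

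For a bounded monotone function $h$, the conditional expectation of $h(\tilde X_i)$ given $X$ is a function of $X_i$ which is monotone in the same direction. Thus $\tilde X$ satisfies \eqref{eq:nod-product}. This gives hypothesis (b) of Proposition~\ref{prop:core} with $K=1$, and together with \eqref{eq:bernstein} it gives hypothesis (a) with $K=1$. By that proposition and Lemma~\ref{lem:univariate}(ii) with $a=2$,
\begin{equation}
\label{eq:positive}
 \bar X\lecx\tilde X-\E X\lecx L(\tilde X^\perp-\E X)\lecx C_0\bar Y,
\end{equation}
where $C_0=12L$. The assumption that $X$ is simple can now be removed: apply \eqref{eq:positive} to the vector with coordinates $\min\{2^{-n}\lfloor2^nX_i\rfloor,n\}$, and pass to the limit in $L^1$.

For a general $X$, let $m_i$ be a median of $X_i$, and put $X_i^\pm=(X_i-m_i)_\pm$ and $Y_i^\pm=(Y_i-m_i)_\pm$. Both $X^+$ and $X^-$ fall under the case just treated. The maps $y\mapsto(y-m_i)_+$ and $y\mapsto-(y-m_i)_-$ are increasing and $1$-Lipschitz. By Lemma~\ref{lem:univariate}(i), for either choice of sign,
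\[
 \pm(X^\pm-\E X^\pm)\lecx\pm C_0(Y^\pm-\E Y^\pm)\lecx C_0\bar Y .
\]
The two vectors on the left add up to $\bar X$, so \eqref{eq:main} holds with $C=2C_0$. Theorem~\ref{th:strassen} gives the equivalent statement about couplings.
\qed

\subsection{Proofs of Theorems~\ref{th:binary} and \ref{th:kernel}}

Theorem~\ref{th:binary} is the special case of Proposition~\ref{prop:core} in which all coordinates lie in $\{0,1\}$.

For Theorem~\ref{th:kernel}, note that $\theta\mapsto b_\theta$ is measurable, and that $P^\perp$ is a probability kernel by a monotone class argument. The map $a_\theta(x)=b_\theta+C^{-1}(x-b_\theta)$ and its inverse are jointly measurable in $(\theta,x)$. Hence the images $P'_\theta$ of $P_\theta$ under $a_\theta$ form a probability kernel, and $P'_\theta\lecx P^\perp_\theta$ for all $\theta$ by Theorem~\ref{th:main}. According to \cite[Theorem 1.3]{leskela-vihola}, two kernels from a measurable space to $\R^d$ which have finite first moments and are in convex order at every parameter value admit a kernel of martingale couplings. Applying $a_\theta^{-1}$ to the first coordinate of such a coupling gives $R_\theta$.
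\qed

\section{Application to resampling in particle filters}
\label{sec:application}

A particle filter maintains points $\xi_1,\dots,\xi_d$ in a state space, with weights $w_1,\dots,w_d$ summing to one. Denote these data by $Z$. A resampling step replaces $\xi_i$ by $N_i$ copies, where $\sum_iN_i=d$ and $\E(N_i\mid Z)=dw_i$. Gerber, Chopin and Whiteley \cite{gerber-chopin-whiteley} showed that the counts are conditionally negatively associated for several schemes, among them stratified resampling and resampling by the Srinivasan sampling process. For a countable, pointwise bounded class $\mathcal F$ of measurable functions, the error of the step is
\[
 \mathrm{err}_{\mathcal F}(N)=\sup_{f\in\mathcal F}\Big|\frac1d\sum_{i=1}^d(N_i-dw_i)f(\xi_i)\Big| .
\]
Suitable choices of $\mathcal F$ give the Kolmogorov and Wasserstein distances between the weighted and the resampled empirical measures. Let $N^\perp$ have, given $Z$, independent coordinates with the same conditional laws as those of $N$. This is the scheme in which every particle branches independently.

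\begin{proposition}
\label{prop:resampling}
Assume that the conditional law of $N$ given $Z$ is almost surely negatively orthant dependent. Then $(N,Z)$ and $(N^\perp,Z)$ can be realised together so that, for every such class $\mathcal F$,
\[
 \mathrm{err}_{\mathcal F}(N)\le C\,\E\big(\mathrm{err}_{\mathcal F}(N^\perp)\mid N,Z\big)\quad\text{almost surely}.
\]
Consequently, for every increasing convex $\phi:[0,\infty)\to[0,\infty)$,
\[
 \E\big(\phi(\mathrm{err}_{\mathcal F}(N))\mid Z\big)\le\E\big(\phi(C\,\mathrm{err}_{\mathcal F}(N^\perp))\mid Z\big).
\]
\end{proposition}

\begin{proof}
Redefine the conditional law of $N$ as a point mass on the exceptional set. Given $Z$, draw $(N,N^\perp)$ from the kernel of Theorem~\ref{th:kernel}. Then $N-dw=C\,\E(N^\perp-dw\mid N,Z)$. For fixed $Z$ the error is a seminorm of $N-dw$, so both claims follow from Jensen's inequality.
\end{proof}

Thus upper bounds on the moments of the error of independent branching, to which ordinary empirical process theory applies, carry over to all these schemes. The loss does not depend on the number of particles, on the state space or on the size of $\mathcal F$.

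\section{Extensions and implications}
\label{sec:extensions}

We first record what Theorem~\ref{th:main} says about partial sums. A sequence is called negatively orthant dependent if all its finite subfamilies are.

\begin{proposition}
\label{prop:maximal}
Let $X_1,X_2,\dots$ be centred and negatively orthant dependent. For any vectors $v_i$ in a normed space, any $n$ and any $r\ge1$,
\[
 \E\max_{k\le n}\Big\|\sum_{i\le k}X_iv_i\Big\|^r\le C^r\,\E\max_{k\le n}\Big\|\sum_{i\le k}X^\perp_iv_i\Big\|^r .
\]
The same holds without the maxima. In particular,
\begin{equation}
\label{eq:kolmogorov}
 \E\max_{k\le n}\Big|\sum_{i\le k}X_i\Big|^2\le4C^2\sum_{i\le n}\Var X_i ,
\end{equation}
and $\sum_iX_i$ converges almost surely whenever $\sum_i\Var X_i<\infty$.
\end{proposition}

\begin{proof}
The quantities compared are convex functions of $(X_1,\dots,X_n)$, homogeneous of degree $r$. Doob's inequality for the independent sum gives \eqref{eq:kolmogorov}. Applying \eqref{eq:kolmogorov} to the tails of the series shows that the partial sums are almost surely Cauchy.
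\end{proof}

Inequality \eqref{eq:kolmogorov} is known under negative association \cite{shao}. Under \eqref{eq:nod} alone, the usual Rademacher--Menshov argument loses a factor of order $\log^2n$.

We next turn to sums of matrices.

\begin{proposition}
\label{prop:matrix}
Let $X$ be centred and negatively orthant dependent. Let $A_1,\dots,A_d$ be Hermitian $n\times n$ matrices with $\|X_iA_i\|\le b$ almost surely, and put $\sigma^2=\|\sum_i\E(X_iA_i)^2\|$. Then for all $t>0$,
\[
 \P\Big(\lambda_{\max}\Big(\sum_iX_iA_i\Big)\ge Ct\Big)\le n\exp\Big(-\frac{t^2}{2\sigma^2+2bt/3}\Big).
\]
\end{proposition}

\begin{proof}
We may assume $\sigma>0$. The function $x\mapsto\tr\exp(\sum_ix_iA_i)$ is convex. For $0<\theta<3/b$, Theorem~\ref{th:main} and the Laplace transform bound for independent matrices \cite[Section 6]{tropp} give
\[
 \E\tr\exp\Big(\frac\theta C\sum_iX_iA_i\Big)
 \le\E\tr\exp\Big(\theta\sum_iX_i^\perp A_i\Big)
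 \le n\exp\Big(\frac{\theta^2\sigma^2}{2(1-\theta b/3)}\Big).
\]
Now use Markov's inequality with $\theta=t/(\sigma^2+bt/3)$.
\end{proof}

Theorem~\ref{th:binary} also applies in the presence of some positive correlations. For example, entries of a random permutation matrix in different rows and columns are positively correlated.

\begin{proposition}
\label{prop:permutation}
Let $X$ be a uniformly distributed $n\times n$ permutation matrix, where $n\ge2$. Let $Y$ have independent $\{0,1\}$-valued entries of mean $1/n$. Then $\bar X\lecx3C'\bar Y$.
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem~\ref{th:binary} with $K=3$. Any $k$ given entries all equal one with probability zero if $k>n$, and otherwise with probability at most $(n-k)!/n!\le(e/n)^k$. This gives (ii). For a uniform permutation $\pi$ and functions $h_i\ge0$, the permanent inequality of Carlen, Lieb and Loss \cite{carlen-lieb-loss} states that
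\[
 \E\prod_ih_i(\pi(i))\le\prod_i\big(\E h_i(\pi(i))^2\big)^{1/2}.
\]
Together with \eqref{eq:bernstein}, it bounds the left side of (i) by $\frac29\sum_{i,j}g_{ij}^2/n$.
\end{proof}

We close with three remarks on the scope of Theorem~\ref{th:main}.
\begin{enumerate}[(i)]
\item The constant must satisfy $C\ge2$. To see this, take $X=(\eps,-\eps)$ with a fair sign $\eps$, and test the function $|x_1-x_2|$. We have not determined the optimal constant. Our proof inherits the constants of Theorems~\ref{th:mm} and \ref{th:bl}, and it does not provide an efficient way to sample the coupling.
\item Pairwise conditions cannot replace \eqref{eq:nod}. Let $\omega$ be uniform on $\{-1,1\}^m$, and let $X=\chi(\omega)$ list the products $\prod_{j\in B}\omega_j$ over the $d=2^m-1$ nonempty sets $B$. These coordinates are pairwise independent. The convex function $f(x)=\max_{\omega}\ip{x}{\chi(\omega)}$ satisfies $\E f(X)=d$, whereas $\E f(X^\perp)\le\sqrt{2d\log(d+1)}$.
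\item There is no reverse comparison, because the sum of the coordinates of a nondegenerate negatively dependent vector may be constant.
\end{enumerate}

\appendix

\section{A lower bound for the maximal correlation with random signs}
\label{sec:appendix}

For a finite nonempty set $\mT\subset\R^n$, let $b(\mT)=\E\max_{t\in\mT}\ip t\eps$, where $\eps$ is a uniform sign vector. Define $g(\mT)$ in the same way with a standard Gaussian vector. We denote closed Euclidean balls by $B(t,r)$.

\begin{theorem}[Talagrand \cite{talagrand-1987}]
\label{th:mm}
Every finite nonempty $\mT\subset\R^n$ carries a probability measure $m$ such that
\[
 \max_{t\in\mT}\int_0^\infty\sqrt{\log\frac1{m(B(t,r))}}\,\ud r\le L\,g(\mT).
\]
\end{theorem}

\begin{theorem}[Bednorz and Lata\l a \cite{bednorz-latala}]
\label{th:bl}
Every finite nonempty $\mT\subset\R^n$ is contained in a sum $\mT_1+\mT_2$ of finite sets with $\max_{t\in\mT_1}\|t\|_1\le L\,b(\mT)$ and $g(\mT_2)\le L\,b(\mT)$.
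\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:bernoulli}]
We first show that, if $Z$ takes values in a finite set $\mT$, then
\begin{equation}
\label{eq:set-version}
 \int_0^\infty\Psi_\lambda(Z)\frac{\ud\lambda}{\lambda^2}\le L\,b(\mT).
\end{equation}
By Theorem~\ref{th:bl}, write $Z=Z_1+Z_2$, where $Z_k\in\mT_k$ is a function of $Z$. Take $m$ from Theorem~\ref{th:mm} applied to $\mT_2$. For $t\in\mT_2$, the function $h_t(r)=\sqrt{-\log m(B(t,r))}$ is decreasing and right-continuous. Put $r_\lambda(t)=\min\{r\ge0:h_t(r)\le\lambda r\}$. Since $r<r_\lambda(t)$ exactly when $\lambda r<h_t(r)$, Fubini's theorem gives
\begin{equation}
\label{eq:fubini}
 \int_0^\infty r_\lambda(t)^2\,\ud\lambda=2\int_0^\infty h_t(r)\,\ud r .
\end{equation}

Fix $\lambda$. Given $Z$, draw $O$ from $m$ conditioned on $B(Z_2,r_\lambda(Z_2))$. Comparing this conditional law with $m$ shows that $I(Z;O)\le\lambda^2\E r_\lambda(Z_2)^2$. Moreover,
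\[
 \psi_\lambda(Z-O)\le2\psi_\lambda(Z_1)+2\lambda^2r_\lambda(Z_2)^2 .
\]
Let $Z'$ be a conditionally independent copy of $Z$ given $O$. It has the same law as $Z$. The variational formula for relative entropy, applied to the conditional law of $Z'$ given $Z$, yields
\begin{align*}
 \Psi_\lambda(Z)&\le I(Z;Z')+\E\psi_\lambda(Z-Z')
 \le I(Z;O)+4\E\psi_\lambda(Z-O)\\
 &\le9\lambda^2\E r_\lambda(Z_2)^2+8\E\psi_\lambda(Z_1).
\end{align*}
Now \eqref{eq:set-version} follows from \eqref{eq:fubini} and the identity $\int_0^\infty\psi_\lambda(u)\lambda^{-2}\ud\lambda=2\|u\|_1$.

It remains to replace $b(\mT)$ by $M(Z,\eps)$. Let $\nu$ be the law of $Z$ and $\mT$ its support. By linear programming duality, there is a function $c:\mT\to\R$ such that
\[
 M(Z,\eps)=\E\max_{t\in\mT}\big(\ip t\eps-c(t)\big)+\E c(Z).
\]
Fix $\gamma>0$, and define a subset of $\R^{nN}$ by
\[
 \mT^{(N)}=\Big\{(t_1,\dots,t_N)\in\mT^N:\sum_{l=1}^Nc(t_l)\le N\big(\E c(Z)+\gamma\big)\Big\}.
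\]
Then $b(\mT^{(N)})\le N(M(Z,\eps)+\gamma)$. By the law of large numbers, $\rho_N=\nu^{\otimes N}(\mT^{(N)})$ tends to one. Let $Z^{(N)}$ have the law $\nu^{\otimes N}$ conditioned on $\mT^{(N)}$. This law is at most $\rho_N^{-1}\nu^{\otimes N}$. The function $\ell_\lambda(t)=-\log\int e^{-\psi_\lambda(t-z)}\nu(\ud z)$ takes values in $[0,n]$, and $\psi_\lambda$ is additive over the $N$ blocks. Therefore
\[
 \Psi_\lambda(Z^{(N)})\ge\log\rho_N+\E\sum_{l=1}^N\ell_\lambda(Z^{(N)}_l)
 \ge\log\rho_N+N\big(\Psi_\lambda(Z)-n(1-\rho_N)\big).
\]
Hence $\liminf_NN^{-1}\Psi_\lambda(Z^{(N)})\ge\Psi_\lambda(Z)$ for every $\lambda$. Apply \eqref{eq:set-version} to $Z^{(N)}$ and divide by $N$. Since $\Psi_\lambda\ge0$, Fatou's lemma gives
\[
 \int_0^\infty\Psi_\lambda(Z)\frac{\ud\lambda}{\lambda^2}\le L\big(M(Z,\eps)+\gamma\big),
\]
and we let $\gamma\downarrow0$.
\end{proof}

\end{document}
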